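\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Sob}{{\mathcal S}}
\newcommand{\Norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Semiclassical states by direct maximization]
{Semiclassical states for fast decaying potentials by direct maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moroz and Van Schaftingen on concentrating positive solutions of
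\[-\eps^2\Delta u+Vu=Ku^p\quad\text{in $\R^N$},\]
where $N\ge3$, $p>1$ is subcritical, and $V\ge0$ may decay arbitrarily fast or have compact support.
The solutions are obtained by maximizing a convex functional on the unit ball of a Hilbert space, and they are located by a single averaged Sobolev inequality.
The proof uses no minimax theorem, no Hardy inequality, no blow-up argument and no information on the limiting equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with positive solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{model}
-\eps^2\Delta u+Vu=u^p\quad\text{in $\R^N$},
\end{equation}
where $V$ is continuous and nonnegative and $\eps>0$ is small. One looks for semiclassical states, that is, solutions which form a spike of width $\eps$ as $\eps\to0$.

For $\inf_{\R^N}V>0$, such solutions were constructed by Floer and Weinstein \cite{FW} through a finite-dimensional reduction and by Rabinowitz \cite{R} through the mountain pass theorem. Del Pino and Felmer \cite{dPF} reached arbitrary local minima of $V$ by modifying the nonlinearity away from the minimum. Potentials that tend to zero at a limited rate were treated by Ambrosetti, Felli and Malchiodi \cite{AFM}, by Ambrosetti, Malchiodi and Ruiz \cite{AMR}, and by Bonheure and Van Schaftingen \cite{BVS}. Moroz and Van Schaftingen \cite{MVS} then removed every restriction on the decay of $V$. For \eqref{model}, their existence result is the following.

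\begin{theorem}\label{T-model}
Let $N\ge3$, $\frac{N}{N-2}<p<\frac{N+2}{N-2}$ and $V\in C(\R^N,[0,\infty))$. If $0<\inf_\Lambda V<\inf_{\partial\Lambda}V$ for some bounded open set $\Lambda$, then \eqref{model} has a positive solution for all small $\eps>0$.
\end{theorem}

Their main theorem, restated as Theorem~\ref{T-main} below, also allows a weight in front of the nonlinearity, locates the spike and gives a pointwise decay estimate. A different penalization is due to Yin and Zhang \cite{YZ}; see also Fei and Yin \cite{FY}. Bae and Byeon \cite{BB} covered general nonlinearities, and Di Cosmo and Van Schaftingen \cite{DCVS} covered local maxima of $V$.

The proofs known to us find a saddle point of a penalized energy and study it by comparison with the limiting autonomous equation. In \cite{MVS} this takes a Hardy-type potential with its comparison principle and minimal solution, the Palais--Smale condition, and the blow-up analysis and multi-spike energy estimates of \cite{BVS}.

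Our purpose is to prove the full theorem without these steps. The argument rests on three observations.

First, we replace $u^p$ by $\min(u,\psi_\eps)^p$, where $\psi_\eps$ is large in $\Lambda$ and exponentially small outside. The primitive of this nonlinearity defines a convex, weakly continuous functional, which has a maximizer on the unit ball.

Second, we apply the Sobolev inequality with its optimal constant to the maximizer multiplied by a well-chosen translate of a cut-off function. The resulting inequality, \eqref{key} below, shows at once that there is only one spike, that its width is of order $\eps$, and where it lies.

Third, outside $\Lambda$ the truncated nonlinearity is bounded by a known function of size $e^{-pa/\eps}$, while the truncation level has size $e^{-a/\eps}$, for a fixed $a>0$. Since $p>1$, the maximum principle for the Laplacian is enough to show that this level is never reached.

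Several ingredients have earlier sources. The strategy of modifying the equation and then removing the modification by a barrier is that of \cite{dPF,BVS,MVS}. The closest truncation that we know is the one of Moroz and Van Schaftingen for the Choquard equation \cite{MVS-Ch}, where the nonlinearity is capped outside $\Lambda$ by a function derived from a supersolution; they combine it with a mountain pass argument. Byeon and Wang \cite{BW-I,BW-II} obtained localized solutions from constrained extremal problems, scaling out the multiplier. Averaging over the translates of a cut-off is Lieb's device \cite{Lieb}, and \eqref{key} is a version, with asymptotically optimal constant, of the inequality behind Lions' vanishing lemma \cite[Lemma I.1]{Lions}. Removing a truncation at large heights by a sublinear $L^\infty$ bound is classical. Our contribution is the way these ideas are combined; no result of the papers just cited is used in the proof.

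Section~\ref{s-main} states the theorem, and Sections~\ref{s-trunc}--\ref{s-barrier} prove it. Section~\ref{s-ext} comments on the scope of the method.

\section{Assumptions and the main result}\label{s-main}

\subsection{Assumptions}
Let $V,K\in C(\R^N,[0,\infty))$, and consider
\begin{equation}\label{P}\tag{$\mathcal P_\eps$}
-\eps^2\Delta u+Vu=Ku^p\quad\text{in $\R^N$}.
\end{equation}
The position of the spike is governed by the concentration function
\[
\A(x):=V(x)^{\frac{p+1}{p-1}-\frac N2}K(x)^{-\frac2{p-1}},
\]
which equals $+\infty$ where $K=0<V$. Assumption \eqref{a-A} below presupposes that $\A$ is defined on $\bar\Lambda$, so that, as in \cite{MVS}, it entails $V>0$ on $\bar\Lambda$. The weight $K$ may vanish there.

Let $\D^1_0(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the norm $\Norm{\nabla u}_{L^2}$, and let $\D^1_V(\R^N)$ consist of those $u\in\D^1_0(\R^N)$ for which
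\[
\Norm{u}_\eps^2:=\int_{\R^N}\bigl(\eps^2\abs{\nabla u}^2+Vu^2\bigr)<\infty.
\]

\subsection{Main result}
We prove the following statement, which is \cite[Theorem 3]{MVS} without the assumption that $\Lambda$ is smooth.

\begin{theorem}\label{T-main}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $V,K\in C(\R^N,[0,\infty))$. Suppose that, for some $M>0$ and $\sigma<(N-2)p-N$,
\begin{equation}\label{a-K}\tag{$K$}
K(x)\le M(1+\abs x)^\sigma\quad\text{for all $x\in\R^N$},
\end{equation}
and that some bounded open set $\Lambda\subset\R^N$ satisfies
\begin{equation}\label{a-A}\tag{$\mathcal A$}
0<\inf_\Lambda\A<\inf_{\partial\Lambda}\A.
\end{equation}
Then there are $\eps_0,C,\lambda>0$ such that, for $0<\eps<\eps_0$, equation \eqref{P} has a positive solution $u_\eps\in\D^1_V(\R^N)\cap C^1(\R^N)$ with $\Norm{u_\eps}_\eps\le C\eps^{N/2}$. This solution attains its maximum at a point $x_\eps\in\Lambda$,
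\[
\liminf_{\eps\to0}u_\eps(x_\eps)>0,\qquad\lim_{\eps\to0}\A(x_\eps)=\inf_\Lambda\A,
\]
and for all $x\in\R^N$,
\begin{equation}\label{decay}
u_\eps(x)\le C\exp\Bigl(-\frac\lambda\eps\frac{\abs{x-x_\eps}}{1+\abs{x-x_\eps}}\Bigr)\bigl(1+\abs{x-x_\eps}^2\bigr)^{-\frac{N-2}2}.
\end{equation}
\end{theorem}

Theorem~\ref{T-model} is the case $K=1$, $\sigma=0$.

\subsection{Organization of the proof}
We construct the maximizer in Section~\ref{s-trunc}, show that it concentrates in Section~\ref{s-asympt}, and remove the truncation in Section~\ref{s-barrier}.

We use the Sobolev and Rellich theorems, the mean value inequality and the maximum principle for subharmonic functions, and the following linear fact \cite[Chapters 8 and 9]{GT}. If $v\in H^1_{\mathrm{loc}}(\R^N)$ solves $-\Delta v+Qv=f$ with $Q,f\in L^\infty_{\mathrm{loc}}(\R^N)$, then $v\in W^{2,s}_{\mathrm{loc}}(\R^N)$ for all $s<\infty$, so that $v\in C^1(\R^N)$; if moreover $Q,f,v\ge0$ and $v\not\equiv0$, then $v>0$.

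Throughout, $0<\eps\le1$ and $2^*=\frac{2N}{N-2}$. The constants $c,C>0$ depend only on the data of Theorem~\ref{T-main}. The symbol $o(1)$ and the words ``for small $\eps$'' refer to the limit $\eps\to0$ with all other parameters fixed.

\section{Truncation scheme}\label{s-trunc}

\subsection{Local Sobolev constant}
Let $S\in(0,\infty)$ be the supremum of $\int\abs\varphi^{p+1}$ on the unit ball of $H^1(\R^N)$. A dilation shows that, for every $\alpha>0$ and $\varphi\in H^1(\R^N)$,
\begin{equation}\label{sobolev}
\int_{\R^N}\abs\varphi^{p+1}\le S\alpha^{\frac{N(p-1)}4-\frac{p+1}2}\Bigl(\int_{\R^N}\abs{\nabla\varphi}^2+\alpha\varphi^2\Bigr)^{\frac{p+1}2},
\end{equation}
and that the constant is optimal.

Fix $\omega>0$ and a compact neighbourhood $\Lambda'$ of $\bar\Lambda$ on which $V\ge2\omega^2$. The function
\[
\Sob:=SKV^{\frac{N(p-1)}4-\frac{p+1}2}=S\A^{-\frac{p-1}2}
\]
is finite and continuous on $\Lambda'$. By \eqref{a-A}, the number $b:=\max_{\bar\Lambda}\Sob$ is positive, and $\M:=\{x\in\bar\Lambda:\Sob(x)=b\}$ is a compact subset of $\Lambda$. Set
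\[
d:=\tfrac12\dist(\M,\R^N\setminus\Lambda),\qquad a:=\tfrac13\omega d.
\]

\subsection{Truncated nonlinearity}
The function $h(x):=(1+\abs x)^{\sigma-(N-2)p}$ is bounded and integrable, because its exponent is less than $-N$. Therefore
\[
U(x):=\int_{\abs x}^\infty r^{1-N}\int_0^r t^{N-1}(1+t)^{\sigma-(N-2)p}\,dt\,dr
\]
is of class $C^2$ and lies between two positive multiples of $(1+\abs x)^{2-N}$. In view of \eqref{a-K},
\begin{equation}\label{U}
-\Delta U=h,\qquad KU^p\le Ch,\qquad h\le CU.
\end{equation}

We work in the variable $y=x/\eps$. Write $\Lambda_\eps:=\eps^{-1}\Lambda$, $\Lambda'_\eps:=\eps^{-1}\Lambda'$ and $V_\eps(y):=V(\eps y)$, and define $K_\eps$, $h_\eps$, $U_\eps$ likewise. Let $E_\eps$ be the Hilbert space of those $v\in\D^1_0(\R^N)$ for which
\[
\Norm v_{E_\eps}^2:=\int_{\R^N}\bigl(\abs{\nabla v}^2+V_\eps v^2\bigr)<\infty.
\]
By the Sobolev inequality and the choice of $\Lambda'$,
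\begin{equation}\label{embed}
\Norm v_{L^{2^*}(\R^N)}+\Norm v_{L^2(\Lambda'_\eps)}\le C\Norm v_{E_\eps}.
\end{equation}

Define
\[
g_\eps(y,s):=K_\eps(y)\min\bigl(s_+,\psi_\eps(y)\bigr)^p,
\qquad
\psi_\eps:=\begin{cases}1/\eps&\text{in $\Lambda_\eps$},\\ e^{-a/\eps}U_\eps&\text{in $\R^N\setminus\Lambda_\eps$},\end{cases}
\]
and $G_\eps(y,s):=\int_0^sg_\eps(y,t)\,dt$. From the definition and \eqref{U} we read off three properties:
\begin{enumerate}
\item[$(g_1)$] $G_\eps$ is convex in $s$, and $0\le G_\eps(y,s)\le sg_\eps(y,s)$;
\item[$(g_2)$] $0\le g_\eps(\cdot,s)\le K_\eps\psi_\eps^p\in L^1(\R^N)\cap L^\infty(\R^N)$;
\item[$(g_3)$] $g_\eps(\cdot,s)\le\chi_{\Lambda_\eps}K_\eps s_+^p+Ce^{-pa/\eps}h_\eps$.
\end{enumerate}

\subsection{Existence of a maximizer}
For $v\in E_\eps$, set
\[
\Phi_\eps(v):=\int_{\R^N}G_\eps(y,v(y))\,dy.
\]

\begin{proposition}\label{P-max}
The functional $\Phi_\eps$ attains its maximum on the closed unit ball of $E_\eps$ at a positive function $v_\eps$. This function has norm $1$, belongs to $W^{2,s}_{\mathrm{loc}}(\R^N)$ for all $s<\infty$, and satisfies
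\begin{equation}\label{EL}
-\Delta v_\eps+V_\eps v_\eps=\mu_\eps g_\eps(\cdot,v_\eps),
\qquad\text{where}\quad
\frac1{\mu_\eps}=\int_{\R^N}g_\eps(\cdot,v_\eps)v_\eps>0.
\end{equation}
\end{proposition}

\begin{proof}
If $v_n\weakto v$ in $E_\eps$, then $\abs{v_n-v}$ is bounded in $L^{2^*}$ and, by Rellich's theorem, tends to $0$ in $L^1_{\mathrm{loc}}$. It thus tends to $0$ weakly in $L^{2^*}$, and by $(g_2)$,
\[
\abs{\Phi_\eps(v_n)-\Phi_\eps(v)}\le\int_{\R^N}K_\eps\psi_\eps^p\abs{v_n-v}\to0.
\]
Hence a maximizer $v_\eps$ exists. Replacing it by its positive part, we may take $v_\eps\ge0$. Since $K\not\equiv0$, we have $\Phi_\eps(v_\eps)>0$.

The linear form $\ell(w):=\int g_\eps(\cdot,v_\eps)w$ is bounded on $E_\eps$ by $(g_2)$. For $w$ in the unit ball, $(g_1)$ gives
\[
\ell(w)-\ell(v_\eps)\le\Phi_\eps(w)-\Phi_\eps(v_\eps)\le0,
\qquad\ell(v_\eps)\ge\Phi_\eps(v_\eps)>0.
\]
So $v_\eps$ maximizes the nonzero form $\ell$ on the unit ball. By the equality case in the Cauchy--Schwarz inequality, $\Norm{v_\eps}_{E_\eps}=1$ and $\ell(w)=\ell(v_\eps)(v_\eps,w)_{E_\eps}$ for all $w\in E_\eps$. This is \eqref{EL}. Its right-hand side is bounded and nonnegative, so regularity and positivity follow from the linear theory.
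\end{proof}

\section{Asymptotics of maximizers}\label{s-asympt}

\subsection{Lower estimate on the mass}
We follow $v_\eps$ through the measure
\[
\nu_\eps(F):=\int_{F\cap\Lambda_\eps}K_\eps v_\eps^{p+1}.
\]
By H\"older's inequality and \eqref{embed}, $\int h_\eps v_\eps\le C\eps^{-(N+2)/2}$. Thus $(g_3)$ implies
\begin{equation}\label{mass}
(p+1)\Phi_\eps(v_\eps)\le\nu_\eps(\R^N)+o(1),
\qquad
1/\mu_\eps\le\nu_\eps(\R^N)+o(1).
\end{equation}

\begin{lemma}\label{L-lower}
One has $\nu_\eps(\R^N)\ge b-o(1)$, and $\mu_\eps\le C$ for small $\eps$.
\end{lemma}

\begin{proof}
Take $x_0\in\M$ and $\varphi\in C_c^\infty(\R^N)$ with $\int\abs{\nabla\varphi}^2+V(x_0)\varphi^2<1$. For small $\eps$, the function $\abs{\varphi(\cdot-x_0/\eps)}$ lies in the unit ball of $E_\eps$, is supported in $\Lambda_\eps$ and is less than $1/\eps$. By maximality,
\[
\liminf_{\eps\to0}(p+1)\Phi_\eps(v_\eps)\ge K(x_0)\int_{\R^N}\abs\varphi^{p+1}.
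\]
Since \eqref{sobolev} is optimal, the supremum of the right-hand side over $\varphi$ is $\Sob(x_0)=b$. The claims now follow from \eqref{mass} and from $1/\mu_\eps\ge\Phi_\eps(v_\eps)$.
\end{proof}

\subsection{Localization of the mass}
The next lemma is the central step. It says that the mass can be this large only if almost all of it lies in one ball, placed where $\Sob$ is almost maximal.

\begin{lemma}\label{L-local}
For every $\delta>0$ there is $R\ge1$ such that, for small $\eps$, some point $y_\eps$ with $\dist(y_\eps,\Lambda_\eps)<R$ satisfies
\[
\nu_\eps\bigl(\R^N\setminus B(y_\eps,R)\bigr)\le\delta,\qquad
\Sob(\eps y_\eps)\ge b-\delta,\qquad
\nu_\eps(\R^N)\le b+\delta.
\]
\end{lemma}

\begin{proof}
Let $R\ge1$. Rescaling a fixed function, choose $\eta\in C_c^\infty(B(0,R))$ with $\int\eta^2=1$ and $\int\abs{\nabla\eta}^2\le CR^{-2}$. Put
\[
\eta_y:=\eta(\cdot-y),\qquad Y:=\{y:\dist(y,\Lambda_\eps)<R\},\qquad t:=\nu_\eps(\R^N).
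\]
For small $\eps$, all the balls $B(y,R)$ with $y\in Y$ lie in $\Lambda'_\eps$. By Young's inequality,
\[
\abs{\nabla(\eta_yv_\eps)}^2\le(1+\tfrac1R)\eta_y^2\abs{\nabla v_\eps}^2+(1+R)v_\eps^2\abs{\nabla\eta_y}^2.
\]
Fubini's theorem and \eqref{embed} therefore give
\[
\int_Y\Norm{\eta_yv_\eps}_{E_\eps}^2\,dy\le1+\frac CR,
\qquad
\int_Y\Bigl(\int\eta_y^2\,d\nu_\eps\Bigr)dy=t.
\]
Consequently there is a point $y=y_\eps\in Y$ at which
\begin{equation}\label{pigeon}
t\,\Norm{\eta_yv_\eps}_{E_\eps}^2\le\Bigl(1+\frac CR\Bigr)\int\eta_y^2\,d\nu_\eps.
\end{equation}

On $B(y,R)$, bound $K_\eps$ by its supremum and $V_\eps$ by its infimum. Since $V$ and $K$ are uniformly continuous on $\Lambda'$, inequality \eqref{sobolev} yields
\[
\int\abs{\eta_y}^{p+1}d\nu_\eps\le\int_{\R^N}K_\eps\abs{\eta_yv_\eps}^{p+1}\le\beta\Norm{\eta_yv_\eps}_{E_\eps}^{p+1},
\qquad\beta=\Sob(\eps y)+o(1)\le b+o(1).
\]
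With $t':=\nu_\eps(B(y,R))$, H\"older's inequality then gives
\[
\int\eta_y^2\,d\nu_\eps\le(t')^{\frac{p-1}{p+1}}\beta^{\frac2{p+1}}\Norm{\eta_yv_\eps}_{E_\eps}^2.
\]
We insert this into \eqref{pigeon} and divide by its left-hand side, which is positive, to obtain
\begin{equation}\label{key}
1\le\Bigl(1+\frac CR\Bigr)\Bigl(\frac{t'}t\Bigr)^{\frac{p-1}{p+1}}\Bigl(\frac\beta t\Bigr)^{\frac2{p+1}}.
\end{equation}

Now $t'/t\le1$, and $\beta/t\le1+o(1)$ by Lemma~\ref{L-lower}. Hence \eqref{key} forces both ratios to be at least $1-C/R-o(1)$. Let $R$ be large. Since $\beta\le b+o(1)$ and $t\ge b-o(1)$, the bound on $\beta/t$ shows that $t$ and $\beta$ are both within $C/R+o(1)$ of $b$. The bound on $t'/t$ then gives $t-t'\le C/R+o(1)$. It remains to choose $R$ with $C/R<\delta$.
\end{proof}

Together with \eqref{mass} and Lemma~\ref{L-lower}, this shows that for small $\eps$,
\begin{equation}\label{bounds}
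c\le\nu_\eps(\R^N)\le C,\qquad c\le\mu_\eps\le C.
\end{equation}

\subsection{Pointwise estimates}
Because $p$ is subcritical, we can fix $q$ with
\[
\max\Bigl(\frac N2,\frac{p+1}p\Bigr)<q<\frac{p+1}{p-1}.
\]
Then $\gamma:=p-\frac{p+1}q$ lies in $(0,1)$.

\begin{lemma}\label{L-point}
For small $\eps$, the function $v_\eps$ tends to $0$ at infinity, $c\le\max v_\eps\le C$, and for all $z\in\R^N$ and $\rho\ge1$,
\begin{equation}\label{point}
v_\eps(z)\le C\rho^{-\frac{N-2}2}+C\rho^2\bigl(\nu_\eps(B(z,\rho))^{1/q}+e^{-pa/\eps}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=\mu_\eps g_\eps(\cdot,v_\eps)$ and $B:=B(z,\rho)$, and let $\Gamma(y)=c_N\abs y^{2-N}$ be the fundamental solution of $-\Delta$. Since $-\Delta v_\eps\le f$, the function $v_\eps-\Gamma*(\chi_Bf)$ is subharmonic in $B$, and it does not exceed $v_\eps$. By the mean value inequality, H\"older's inequality and $q>N/2$,
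\begin{equation}\label{mean}
v_\eps(z)\le\frac1{\abs B}\int_Bv_\eps+\int_B\Gamma(z-y)f(y)\,dy
\le C\rho^{-\frac{N-2}2}\Norm{v_\eps}_{L^{2^*}(B)}+C\rho^{2-\frac Nq}\Norm f_{L^q(B)}.
\end{equation}
As $v_\eps\in L^{2^*}(\R^N)$ and $f\in L^q(\R^N)$, the case $\rho=1$ shows that $v_\eps$ tends to $0$ at infinity. Let $m$ be its maximum.

Since $pq=\gamma q+p+1$, we have $(K_\eps v_\eps^p)^q\le Cm^{\gamma q}K_\eps v_\eps^{p+1}$ in $\Lambda_\eps$. By $(g_3)$, \eqref{embed} and \eqref{bounds}, inequality \eqref{mean} becomes
\[
v_\eps(z)\le C\rho^{-\frac{N-2}2}+C\rho^2\bigl(m^\gamma\nu_\eps(B)^{1/q}+e^{-pa/\eps}\bigr).
\]
Taking $\rho=1$ gives $m\le C(1+m^\gamma)$. Thus $m\le C$, and \eqref{point} follows. Finally,
\[
c\le\nu_\eps(\R^N)\le Cm^{p-1}\int_{\Lambda_\eps}v_\eps^2\le Cm^{p-1}.\qedhere
\]
\end{proof}

From now on $z_\eps$ is a maximum point of $v_\eps$, and $x_\eps:=\eps z_\eps$.

\begin{proposition}\label{P-conc}
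One has $\dist(x_\eps,\M)\to0$ as $\eps\to0$. Moreover, for every $\theta>0$ there is $L>0$ such that $v_\eps\le\theta$ outside $B(z_\eps,L)$ for small $\eps$.
\end{proposition}

\begin{proof}
We may assume that $\theta<\liminf_{\eps\to0}v_\eps(z_\eps)$. Fix $\rho$ so that the first term in \eqref{point} is at most $\theta/2$. Let $\delta>0$ be so small that $C\rho^2\delta^{1/q}\le\theta/4$, with $C$ as in \eqref{point}, and take $R$ and $y_\eps$ from Lemma~\ref{L-local}.

If $\abs{z-y_\eps}\ge R+\rho$, then $\nu_\eps(B(z,\rho))\le\delta$. So for small $\eps$, \eqref{point} gives $v_\eps\le\theta$ outside $B(y_\eps,R+\rho)$. In particular $\abs{z_\eps-y_\eps}<R+\rho$, and the second assertion holds with $L=2(R+\rho)$.

It also follows that $\abs{x_\eps-\eps y_\eps}\to0$. Hence $x_\eps$ stays bounded, and each of its cluster points $\bar x$ as $\eps\to0$ lies in $\bar\Lambda$ and satisfies $\Sob(\bar x)\ge b-\delta$. As $\delta$ can be arbitrarily small, $\bar x\in\M$.
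\end{proof}

\section{Barrier function and solutions of the original problem}\label{s-barrier}

\subsection{Barrier function}
By Proposition~\ref{P-conc}, for small $\eps$ the point $x_\eps$ lies in $\Lambda$, at distance at least $d$ from $\R^N\setminus\Lambda$. For $y\notin\Lambda_\eps$ we thus have
$\omega\abs{y-z_\eps}\ge\frac{2a}\eps+\frac\omega3\abs{\eps y-x_\eps}$.
Since $h$ decays only polynomially, it follows that
\begin{equation}\label{tail}
e^{-\omega\abs{y-z_\eps}}\le Ce^{-2a/\eps}h_\eps(y)\quad\text{for $y\notin\Lambda_\eps$}.
\end{equation}

\begin{proposition}\label{P-barrier}
There is $A>0$ such that, for small $\eps$ and all $y\in\R^N$,
\[
v_\eps(y)\le W_\eps(y):=Ae^{-\omega\abs{y-z_\eps}}+\tfrac12e^{-a/\eps}U_\eps(y).
\]
\end{proposition}

\begin{proof}
By \eqref{bounds}, we can choose $\theta>0$ such that $\mu_\eps K\theta^{p-1}\le\omega^2$ in $\Lambda$ for small $\eps$. Take $L$ from Proposition~\ref{P-conc}, and by Lemma~\ref{L-point} take $A$ with $Ae^{-\omega L}\ge\max v_\eps$ for small $\eps$. The open set $O:=\{v_\eps>W_\eps\}$ does not meet $B(z_\eps,L)$. In $O$ we therefore have $v_\eps\le\theta$ and
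\[
\Delta W_\eps\le A\omega^2e^{-\omega\abs{y-z_\eps}}-\tfrac12\eps^2e^{-a/\eps}h_\eps.
\]
Almost everywhere in $O\cap\Lambda_\eps$, equation \eqref{EL} gives
\[
\Delta v_\eps\ge\bigl(2\omega^2-\mu_\eps K_\eps\theta^{p-1}\bigr)v_\eps\ge\omega^2v_\eps\ge\omega^2W_\eps\ge\Delta W_\eps.
\]
Almost everywhere in $O\setminus\Lambda_\eps$, it gives, with $(g_3)$ and \eqref{tail},
\[
\Delta(v_\eps-W_\eps)\ge\bigl(\tfrac12\eps^2e^{-a/\eps}-Ce^{-pa/\eps}-Ce^{-2a/\eps}\bigr)h_\eps,
\]
which is nonnegative for small $\eps$ because $p>1$.

So $v_\eps-W_\eps$ is positive and subharmonic in $O$, vanishes on $\partial O$, and tends to $0$ at infinity. By the maximum principle, $O$ is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}
Let $\eps$ be small. In $\Lambda_\eps$ we have $v_\eps\le C\le1/\eps$ by Lemma~\ref{L-point}. Outside $\Lambda_\eps$, Proposition~\ref{P-barrier}, \eqref{tail} and \eqref{U} give
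\[
v_\eps\le\bigl(Ce^{-2a/\eps}+\tfrac12e^{-a/\eps}\bigr)U_\eps\le e^{-a/\eps}U_\eps.
\]
Thus $v_\eps\le\psi_\eps$ everywhere, and $g_\eps(\cdot,v_\eps)=K_\eps v_\eps^p$. By \eqref{EL},
\[
u_\eps(x):=\mu_\eps^{\frac1{p-1}}v_\eps(x/\eps)
\]
is a positive solution of \eqref{P} in $\D^1_V(\R^N)\cap C^1(\R^N)$. It attains its maximum at $x_\eps\in\Lambda$. By \eqref{bounds} and Lemma~\ref{L-point},
\[
\Norm{u_\eps}_\eps=\mu_\eps^{\frac1{p-1}}\eps^{N/2}\le C\eps^{N/2},\qquad u_\eps(x_\eps)\ge c.
\]
By Proposition~\ref{P-conc}, $\Sob(x_\eps)\to b$, which means that $\A(x_\eps)\to\inf_\Lambda\A$.

Finally, let $r:=\abs{x-x_\eps}$. Since $x_\eps$ is bounded and $\eps\le1$, Proposition~\ref{P-barrier} yields
\[
u_\eps(x)\le Ce^{-\frac{\omega r}\eps}+Ce^{-\frac a\eps}(1+r)^{2-N}
\le C\bigl(e^{-\frac{\omega r}{2\eps}}+e^{-\frac a\eps}\bigr)(1+r)^{2-N}.
\]
As $\frac r{1+r}\le\min(r,1)$, this implies \eqref{decay} with $\lambda=\min(\omega/2,a)$.\qed

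\section{Variants and limitations}\label{s-ext}

\subsection{More general weights}
The proof remains valid if \eqref{a-K} is replaced by
\[
K(x)\le(1+\abs x)^{(N-2)p}k(\abs x),
\]
where $k:[0,\infty)\to[0,\infty)$ is continuous and nonincreasing, and $\int_0^\infty k(r)r^{N-1}\,dr<\infty$. One takes $h(x):=k(\abs x)+(1+\abs x)^{-N-1}$ and lets $U$ be the radial solution of $-\Delta U=h$ that vanishes at infinity. Then $h$ is bounded and integrable, $U$ is comparable to $(1+\abs x)^{2-N}$, and $c(1+\abs x)^{-N-1}\le h(x)\le C(1+\abs x)^{-N}$. Hence \eqref{U} and \eqref{tail} still hold, and nothing else about $h$ was used. This covers the logarithmic condition $(K')$ of \cite{MVS}.

\subsection{Other nonlinearities}
The homogeneity of $u^p$ is used to remove the multiplier $\mu_\eps$. The argument therefore does not give the extension to nonhomogeneous nonlinearities outlined in \cite[Section 6.4]{MVS}, nor the results of \cite{BB}.

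\end{document}
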